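\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\slU}{\mathfrak{sl}(U)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Ulrich bundles on del Pezzo manifolds]{Moduli spaces of Ulrich bundles \\ on del Pezzo manifolds of degree at least five}
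\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend a theorem of Lee and Park on the Fano 3-fold $V_5$ to all nine del Pezzo manifolds of dimension at least 3 and degree at least 5. For each Chern character, the moduli space of Ulrich bundles is the nonvanishing locus of one determinant in a moduli space of quiver representations. We find the ranks of all stable Ulrich bundles; on $\Gr(2,5)$ they are $3$, $6$ and all $r\ge 8$. On the 3-folds we find all Chern characters and count the irreducible components, which answers a question of Ciliberto, Flamini and Knutsen.
\end{abstract}

\maketitle

\section{Introduction}

Ulrich bundles have been constructed on many projective varieties, but they have been classified on few. A classification should say which ranks and Chern classes occur, and what the corresponding moduli spaces are.

Following Kuznetsov's study of instantons \cite{Ku2}, Lee and Park \cite{LP} proved that the stable Ulrich bundles of rank $r\ge2$ on the Fano 3-fold $V_5$ form a smooth $(r^2+1)$-dimensional open subset of a moduli space of representations of the Kronecker quiver with 3 arrows. They conjectured the same nonemptiness, smoothness and dimension for all Fano 3-folds of index 2. For very ample polarizations and determinant $\cO(r)$, this was proved by Ciliberto, Flamini and Knutsen \cite{CFK}. These moduli spaces are irreducible in degrees $3$, $4$ and $5$ by \cite{FP, CKL, LP}, and \cite{CFK} asks whether they are irreducible in the remaining degrees. In degrees 6 and 7, bundles of rank 2 were classified in \cite{CFM1, CFM2, CFiM}, and resolutions of Ulrich bundles of any rank appear in \cite{BM, Ma}. In higher dimension, Jung, Lee and Moon \cite{JLM} recently treated intersections of two quadrics, and Costa and Mir\'o-Roig \cite{CM} classified the irreducible homogeneous Ulrich bundles on Grassmannians.

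In this paper $X$ is a \emph{del Pezzo manifold} of dimension $n\ge3$ and degree $H^n\ge5$, so $K_X=-(n-1)H$ with $H$ very ample. There are nine of these (see \cite{IP}): the smooth $n$-dimensional linear sections $X_n$ of $X_6=\Gr(2,5)$, where $X_3=V_5$; the sextics $(\PP^1)^3$, $\PP^2\times\PP^2$ and its hyperplane section $\Fl$; the blow-up $V_7$ of $\PP^3$ at a point; and $\PP^3$ embedded by quadrics. Our result is the following (see Theorems \ref{moduli} and \ref{threefolds} for the precise forms of (1) and (3)).

\begin{theo}\label{main}
Let $X$ be a del Pezzo manifold of dimension $n\ge3$ and degree at least $5$.
\begin{enumerate}
\item There is a quiver $\Gamma$, without relations, such that each nonempty moduli space of Ulrich bundles on $X$ with fixed Chern character, strictly semistable points included, is isomorphic to the nonvanishing locus of one determinant in a moduli space of semistable representations of $\Gamma$. It is an irreducible, normal, unirational affine variety.
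\item Ulrich bundles exist exactly in the following ranks $r$, and stable ones exist in each of these ranks.
\[
\begin{array}{c|c|c|c|c}
\Gr(2,5) & X_4,\ X_5 & V_5,\ V_7 & \text{degree }6 & \PP^3\\ \hline
r=3,\ 6\text{ or }r\ge8 & r\ge3 & r\ge2 & r\ge1 & r\text{ even}
\end{array}
\]
\item For $n=3$, the Chern characters of Ulrich bundles and of stable Ulrich bundles are those listed in Theorem \ref{threefolds}. In particular, for $r\ge2$ the moduli space of stable Ulrich bundles of rank $r$ and determinant $\cO(r)$ has the following number of irreducible components.
\[
\begin{array}{c|c|c|c|c}
V_5 & \Fl & (\PP^1)^3 & V_7 & \PP^3,\ r\text{ even}\\ \hline
1 & r+1 & (r+1)(r+2)/2 & \lfloor 3r/4\rfloor+1 & 1
\end{array}
\]
\end{enumerate}
\end{theo}

Part (3) answers the question of \cite{CFK}. Already for $V_5$, part (1) sharpens \cite{LP}: the isomorphism extends over the strictly semistable locus, and the injectivity condition imposed there is automatic.

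As in \cite{Ku2, CKL, LP}, we view the Ulrich condition as orthogonality to one object in a semiorthogonal component of $\D(X)$. That this component is hereditary is not new. It is the graded singularity category of the cone over $X$, for which see G\'elinas \cite{Ge} and Hanihara \cite{Ha}. We need explicit quivers adapted to Ulrich bundles, so we construct them in Section 2. The main task is then to decide when the determinant is not identically zero, which does not follow from the existence of stable representations.

\bigskip
\noindent\textbf{Conventions}.
The ground field is $\CC$ and $\cO(1)=\cO_X(H)$. We write $\D(X)$ and $\D(\Gamma)$ for the bounded derived categories of coherent sheaves and of finite-dimensional representations. Standard basis vectors are denoted by $e_i$.

\section{Preliminaries}

We collect the facts we use on Ulrich bundles and quivers, and then attach a quiver to each $X$.

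\subsection{Ulrich bundles}

A vector bundle $E$ on $X$ is \emph{Ulrich} if $H^*(E(-j))=0$ for $1\le j\le n$. A coherent sheaf is an Ulrich bundle if and only if its direct image under a finite linear projection $X\to\PP^n$ is trivial, and Ulrich bundles restrict to Ulrich bundles on smooth hyperplane sections \cite{Be}. They are semistable, and their Jordan--H\"older factors are Ulrich \cite[Theorem 2.9]{CH}.

Let $\cU$ be the category of bundles $F$ such that $F(1)$ is Ulrich, and put
\[ \cK=\langle\cO,\cO(1),\dots,\cO(n-2)\rangle^\perp\subset\D(X). \]
By Serre duality, a bundle $F$ lies in $\cU$ if and only if $F\in\cK$ and $\Ext^*(F,\cO)=0$.

\begin{lemm}\label{complex}
If $F\in\cK$ and $\Ext^*(F,\cO)=0$, then all cohomology sheaves $\cH^i(F)$ lie in $\cU$.
\end{lemm}
\begin{proof}
Let $\pi\colon X\to\PP^n$ be a finite linear projection. Then $\pi_*F$ is right orthogonal to $\cO,\dots,\cO(n-1)$, so it is a sum of shifts of $\cO(-1)$. Since $\pi_*$ is exact, $\pi_*\cH^i(F)(1)$ is trivial.
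\end{proof}

\subsection{Quiver representations}

Let $\Gamma$ be a quiver without oriented cycles. Every object of $\D(\Gamma)$ is a direct sum of shifts of representations. If $M,N$ have dimension vectors $\alpha,\beta$, then $\Ext^{\ge2}(M,N)=0$ and
\[ \dim\Hom(M,N)-\dim\Ext^1(M,N)=\chi(\alpha,\beta)=\sum_x\alpha_x\beta_x-\sum_{x\to y}\alpha_x\beta_y. \]
Let $\theta$ be an integral linear form on dimension vectors. A representation $M$ with $\theta(M)=0$ is \emph{$\theta$-semistable} if $\theta(M')\ge0$ for all subrepresentations, and \emph{$\theta$-stable} if the inequality is strict for $M'\ne0,M$. King's moduli space $\cM_\alpha^{\theta\text{-ss}}(\Gamma)$ is the Proj of the ring of semi-invariants of weights $k\theta$, $k\ge0$, on the affine space $\cR_\alpha$ of representations \cite{Ki}.

\begin{prop}[Theorem 3.3 of \cite{Sc}]\label{sub}
If $\Ext^1(M',M'')=0$, then every representation with the dimension vector of $M'\oplus M''$ has a subrepresentation with the dimension vector of $M'$.
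\end{prop}

\begin{prop}[Theorem 5.1 of \cite{AL}, with \cite{LBP}]\label{local}
Let $\beta_1,\dots,\beta_s$ be distinct dimension vectors of $\theta$-stable representations, and $\alpha=\sum m_i\beta_i$ with all $m_i>0$. Suppose that the \emph{local quiver}, which has $\delta_{ij}-\chi(\beta_i,\beta_j)$ arrows from $i$ to $j$, is strongly connected and has a multiple arrow or a multiple loop. If $\chi(\beta_i,\alpha)\le0$ and $\chi(\alpha,\beta_i)\le0$ for all $i$, then there is a $\theta$-stable representation with dimension vector $\alpha$.
\end{prop}

\subsection{Del Pezzo manifolds of degree 6, 7 and 8}

\begin{defi}
A \emph{quiver model} of $X$ is an exact equivalence $C\colon\D(\Gamma)\to\cK$ such that for every representation $M$:
\begin{itemize}
\item[(A)] $\cH^i(C(M))=0$ for $i\ne-1,0$, and $\cH^{-1}(C(M))$ embeds in a trivial bundle;
\item[(B)] $\Ext^i(C(M),\cO)=0$ for $i\ne0,1$.
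\end{itemize}
We write $S_x$ for the image of the simple representation at the vertex $x$.
\end{defi}

\begin{lemm}\label{criterion}
Let $C$ be an exact functor from representations of $\Gamma$ to bounded complexes of vector bundles. Assume that:
\begin{enumerate}
\item the $S_x$ are exceptional and generate $\cK$;
\item for $x\ne y$, the extensions defined by the arrows $x\to y$ form a basis of $\Ext^*(S_x,S_y)$;
\item each $S_x$ satisfies {\rm (B)}, and either $S_x$ is a sheaf, or $x$ is a source and $S_x[-1]$ is a subsheaf of a trivial bundle.
\end{enumerate}
Then $C$ induces a quiver model.
\end{lemm}
\begin{proof}
Taking total complexes extends $C$ to $\D(\Gamma)$. It is bijective on all Ext groups between simple representations, so it is an equivalence onto $\cK$. Property (B) is preserved by extensions. Finally, by (3), $C(M)$ is the cone of a morphism from a subsheaf of a trivial bundle to a sheaf, which gives (A).
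\end{proof}

On $\PP^3$ let $h$ be the class of a plane. On the sextics let $h_i$ be the pullbacks of the hyperplane classes of the factors; the indices $i,j,k$ are always distinct. On $(\PP^1)^3$ put $A_i=\cO(-h_j-h_k)$ and $B_i=\cO(-h_i)$. On $\Fl$ and $\PP^2\times\PP^2$ put $A_i=\cO(-h_i)$ and $B_i=\ker(\cO^3\to\cO(h_i))$. These bundles also occur in the instanton monads of \cite{AM, MMP}.

On $V_7$ let $e\cong\PP^2$ be the exceptional divisor, $\pi\colon V_7\to\PP^2$ the projection from the blown-up point, $f$ the pullback of a line, and $\xi=e+f$. Then $H=\xi+f$. Put $B=\ker(\cO^3\to\cO(f))$.

\begin{prop}\label{models}
There are quiver models with the following objects $S_x$ and numbers of arrows.
\[
\begin{array}{ll}
\PP^3: & \cO(-h)[1]\xrightarrow{6}\Omega^1(h)\\
(\PP^1)^3: & A_i[1]\xrightarrow{2}B_j\\
\Fl: & A_i[1]\xrightarrow{3}B_i,\qquad A_i[1]\xrightarrow{1}B_j\\
\PP^2\times\PP^2: & A_i[1]\xrightarrow{3}B_i,\qquad A_i[1]\xrightarrow{3}\cO(h_j-h_i)\xrightarrow{3}B_j\\
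V_7: & \cO(-f)[1]\xrightarrow{3}B,\qquad \cO(-f)[1]\xrightarrow{1}\cO_e(-1)\xrightarrow{3}\cO(-e)\xrightarrow{1}B
\end{array}
\]
\end{prop}
\begin{proof}
The listed objects lie in $\cK$, are exceptional and satisfy Lemma \ref{criterion}(3), and the only Ext groups between distinct ones are the indicated groups $\Ext^1$. This follows from the formulas of Bott and K\"unneth, together with the Koszul resolution of $\Fl$. On $V_7$ one also uses $R\pi_*\cO(-e)=0$, $R\pi_*\cO(e)=\cO\oplus\cO(-1)$, and $\Ext^i(\cO_e(-1),G)=H^{i-1}(G|_e)$ for a bundle $G$.

Since $\D(X)=\langle\cO(-1),\cK,\cO,\dots,\cO(n-3)\rangle$, the objects generate $\cK$ as soon as they generate $\D(X)$ together with $\cO(-1),\dots,\cO(n-3)$. On $\PP^3$ and on the two products, the Euler sequences produce a Beilinson collection or a product of such. On $\Fl$ we obtain $A_1,B_1,\cO$ and $\cO(-h_1-h_2),\cO(-h_2),\cO(h_1-h_2)=B_2/A_1$. On $V_7$ we obtain $\cO(-f),B,\cO$ and $\cO(-\xi-f),\cO(-\xi),\cO(-\xi+f)$. Both sets generate by the projective bundle formula.

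It remains to define $C$. In the first three cases the arrows are morphisms of bundles, and a representation gives a complex in degrees $-1,0$. On $\PP^2\times\PP^2$ replace $B_j$ by the complex $\cO^3\to\cO(h_j)$ in degrees $0,1$. The arrows are then morphisms $A_i\to\cO^3$, $A_i\to\cO(h_j-h_i)$ and $\cO(h_j-h_i)\to\cO(h_j)$. To obtain a complex, let each path of length two act by minus the lift $A_i\to\cO^3$ of the corresponding composite $A_i\to\cO(h_j)$. The lift exists and is unique because $\Ext^*(A_i,B_j)=0$.

On $V_7$ a representation consists of maps
\[ M_1\xrightarrow{u}M_2\xrightarrow{Y=(Y_1,Y_2,Y_3)}M_3\xrightarrow{v}M_4,\qquad M_1\xrightarrow{Z=(Z_1,Z_2,Z_3)}M_4. \]
Choose bases $t$ of $H^0(\cO(e))$, $x=(x_1,x_2,x_3)$ of $H^0(\cO(f))$, and $x_0,tx_1,tx_2,tx_3$ of $H^0(\cO(\xi))$. Let $C(M)$ be the complex
\[ M_1(-f)\oplus M_2(-\xi)\to M_2(-f)\oplus M_3(-e)\oplus M_4^3\otimes\cO\to M_4(f) \]
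in degrees $-1,0,1$, where $M_i(D)=M_i\otimes\cO(D)$. In terms of dot and cross products, its differentials are
\[ (p,q)\mapsto(up+tq,\ (x\cdot Y)q,\ Zp\times x-x_0vYq),\qquad (q',m,w)\mapsto x_0vm+x\cdot w. \]
Condition (2) holds since $\cO_e(-1)$ is the cokernel of $t\colon\cO(-\xi)\to\cO(-f)$, the $x_i$ give a basis of $\Ext^1(\cO_e(-1),\cO(-e))$, and $x_0$ spans $\Ext^1(\cO(-e),B)$.
\end{proof}

\subsection{Del Pezzo manifolds of degree 5}

Let $0\to U\to V\otimes\cO\to Q\to0$ be the tautological sequence on $X_n$, with $V=\CC^5$. By \cite[Section 6.1]{Ku1},
\[ \D(X_n)=\langle U,\cO,U(1),\cO(1),\dots,U(n-2),\cO(n-2)\rangle. \]
By \cite[Section 2]{KS}, the functor
\[ \mathsf O(F)=\Cone\big(H^*(F(1))\otimes\cO\to F(1)\big)[-1] \]
is an autoequivalence of $\cK$, and $\mathsf O^{n-1}=\mathsf S^{-1}[1]$, where $\mathsf S$ is the Serre functor of $\cK$. Put $T_i=\mathsf O^i(U)$. Any $n-1$ consecutive $T_i$ form a full exceptional collection in $\cK$, and $H_m=\Ext^*(T_i,T_{i+m})$ does not depend on $i$. We have
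\[ T_{-1}=\wedge^2Q^*,\quad T_0=U,\quad T_1=Q^*,\quad T_2=\ker(\wedge^2V\otimes\cO\to\wedge^2Q). \]
The bundle $\slU=(\mathrm{Sym}^2U^*)(-1)$ lies in $\cU$ by the Borel--Weil--Bott theorem (cf.\ \cite{CM}).

\begin{prop}\label{quintic}
The variety $X_n$ has a quiver model with vertices $1,\dots,n-1$ and $a_m$ arrows from $i+m$ to $i$, where
\[ (a_1,\dots,a_{n-2})=(3),\quad(2,2),\quad(1,4,1),\quad(0,5,5,0)\qquad\text{for }n=3,4,5,6. \]
In each case $S_1=Q^*$ and $S_{n-1}=U[1]$. On $\Gr(2,5)$,
\[ (S_1,\dots,S_5)=(Q^*,\ T_2,\ \slU,\ \wedge^2Q^*[1],\ U[1]). \]
Restriction from $X_n$ to $X_{n-1}$ sends the class $(d_i)$ to $(d_i+d_{i+1})$.
\end{prop}
\begin{proof}
First let $n=6$. For $F\in\cK$ and $0\le i\le5$ we have $\Ext^k(T_i,F)=\Ext^{k+i}(U(i),F)$. The Borel--Weil--Bott theorem then gives
\[
\begin{array}{ll}
H_m=0,\ V,\ V^* & (m=1,2,3),\\
\Ext^*(T_i,\slU)=0,\ V^*,\ 0,\ 0,\ \CC & (i=-1,\dots,3),\\
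\Ext^*(\slU,T_i)=0,\ 0,\ V^*[-1],\ 0 & (i=-1,\dots,2).
\end{array}
\]
It also shows that $\slU$ is exceptional and that the $S_x$ satisfy (B). The cone of $T_3\to\slU$ lies in $\langle T_{-1},\dots,T_2\rangle$, so the $S_x$ generate $\cK$.

We define $C$ as for $\PP^2\times\PP^2$, replacing $Q^*$ by $V^*\otimes\cO\to U^*$. The arrows $5\to2$, $4\to1$ and $4\to2$ are, respectively, wedge product with a vector, contraction with a vector, and wedge product with a covector followed by $\wedge^3V^*\cong\wedge^2V$. For $\lambda,\mu\in V^*$, the arrows $5\to3$ and $3\to1$ are $u\mapsto u\otimes\lambda-\frac12\lambda(u)\mathrm{id}$ and $g\mapsto\mu\circ g$. Their composite has the unique lift
\begin{equation}\label{lift}
U\to V^*\otimes\cO,\qquad u\mapsto\mu(u)\lambda-\tfrac12\lambda(u)\mu.
\end{equation}
Lemma \ref{criterion} now gives the model for $n=6$.

In this model $T_1,\dots,T_5$ are the indecomposable projectives. Indeed, $1$ and $2$ are sinks, $\Ext^*(T_3,S_x)$ is $\CC$ for $x=3$ and zero otherwise, and $T_x=\mathsf S^{-1}S_x$ for the sources $x=4,5$. As $\Gamma$ is connected and not Dynkin, the positive powers of $\mathsf S^{-1}[1]$ send projectives to representations. So every $T_i$ with $i\ge1$ comes from a representation. It follows that $H_m$ is concentrated in degree $0$ for $m\ge0$. Also $T_i$ has no cohomology sheaves in positive degrees. By induction on $i\ge0$, the triangle defining $T_{i+1}$ is therefore an exact sequence of bundles
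\begin{equation}\label{syz}
0\to T_{i+1}\to\cO^{N_i}\to T_i(1)\to0.
\end{equation}

Now we pass from $X=X_n$ to $X'=X_{n-1}$. Restriction sends $\cK$ to $\cK$ and commutes with $\mathsf O$, because $H^*(X,F)=0$ for $F\in\cK$. The restriction triangle of $F$ gives a triangle
\[ \RHom_X(T_i,F)\to\RHom_{X'}(T_i,F|_{X'})\to\RHom_X(T_{i+1},F). \]
Hence on every $X_n$ the space $H_m$ is concentrated in degree $0$ for $m\ge0$, and each restriction multiplies the series $h(t)=\sum_{m\ge0}\dim H_m\,t^m$ by $1+t$.

Thus $T=T_1\oplus\dots\oplus T_{n-1}$ is a tilting object of $\cK$, and $\Lambda=\End(T)$ has finite global dimension. This dimension is the largest $k$ for which
\[ \Ext^k_\Lambda(\Lambda^*,\Lambda)=\Ext^k(T,\mathsf S^{-1}T)=\Ext^{k-1}(T,\mathsf O^{n-1}T) \]
is nonzero, so it is at most $1$ and $\Lambda$ is a path algebra. Counting paths gives $1-\sum a_mt^m\equiv h(t)^{-1}$ modulo $t^{n-1}$, which yields the stated $a_m$. We have $S_1=T_1$ and $S_{n-1}=\mathsf ST_{n-1}=U[1]$. The rule for restriction follows from $d_i=\chi(T_i,F)$.

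Finally, every $C(M)$ is a complex in degrees $-1,0$ of sums of $T_1,\dots,T_{n-1}$. So (A) and (B) follow from \eqref{syz} and the vanishing $\Ext^*(T_i(1),\cO)=0$, which is Serre duality.
\end{proof}

\section{Ulrich bundles on del Pezzo manifolds}

We fix the quiver models of Section 2, identify the moduli spaces, and then decide which of them are nonempty.

\subsection{Generalities}

Put $\theta(M)=\chi(C(M),\cO)$. Let $R\in\D(\Gamma)$ be the image of $\cO(n-1)[1-n]$ under the left adjoint of $C$. Then $\Ext^i(R,M)=\Ext^{1-i}(C(M),\cO)^*$. By (B), the minimal projective resolution of $R$ has the form $P^{-1}\to P^0$. It induces a linear map
\[ \Phi_M\colon\Hom(P^0,M)\to\Hom(P^{-1},M) \]
with kernel $\Ext^1(C(M),\cO)^*$ and cokernel $\Hom(C(M),\cO)^*$. If $\theta(\alpha)=0$, then $\det\Phi$ is a semi-invariant of weight $\theta$ on $\cR_\alpha$.

\begin{prop}\label{equiv}
The functor $C$ identifies $\cU$ with the category of representations $M$ such that $\Phi_M$ is invertible. Such an $M$ is $\theta$-semistable, and if $M'\subset M$ has $\theta(M')=0$, then $C(M')$ and $C(M/M')$ lie in $\cU$. Stability and Jordan--H\"older factors correspond under $C$.
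\end{prop}
\begin{proof}
If $\Phi_M$ is invertible, the cohomology sheaves of $C(M)$ lie in $\cU$ by Lemma \ref{complex}. Objects of $\cU$ have no nonzero maps to $\cO$, so $\cH^{-1}(C(M))=0$ by (A), and $C(M)\in\cU$. Conversely, write $F\in\cU$ as $\bigoplus C(M^i)[-i]$. Every $\Phi_{M^i}$ is invertible, so every $C(M^i)$ is a sheaf. Hence $M^i=0$ for $i\ne0$.

Let $M'\subset M$. By (B) we have $\Ext^1(C(M'),\cO)=0$. So $\theta(M')\ge0$, with equality if and only if $\Phi_{M'}$, and hence also $\Phi_{M/M'}$, is invertible. For objects of $\cU$, short exact sequences of bundles and of representations are both the same as exact triangles. Since Jordan--H\"older factors of Ulrich bundles are Ulrich, the last assertion follows.
\end{proof}

The Euler form of $\Gamma$ is nondegenerate, so by Riemann--Roch the dimension vector $\alpha$ of $M$ and the Chern character of $C(M)$ determine each other. Let $M_X(\alpha)$ be the open subscheme of the Gieseker moduli scheme formed by the S-equivalence classes of Ulrich bundles $E$ such that $E(-1)$ has this Chern character. It is empty unless $\theta(\alpha)=0$.

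\begin{theo}\label{moduli}
If $\theta(\alpha)=0$, then
\[ M_X(\alpha)\cong\{\det\Phi\ne0\}\subset\cM_\alpha^{\theta\text{-ss}}(\Gamma), \]
and the stable loci correspond. If nonempty, $M_X(\alpha)$ is an irreducible, normal, unirational affine variety. Its stable locus is empty or smooth of dimension $1-\chi(\alpha,\alpha)$.
\end{theo}
\begin{proof}
Let $\cR^\circ\subset\cR_\alpha$ be defined by $\det\Phi\ne0$. The right-hand side $\cM^\circ$ is the affine GIT quotient of $\cR^\circ$, so it has all the listed properties. By Proposition \ref{equiv}, the closed points of $\cM^\circ$ and $M_X(\alpha)$ are in bijection, and $\Ext^2(E,E)=0$ for every Ulrich bundle. Thus $M_X(\alpha)$ is a good quotient of a smooth open subset of a Quot scheme, and is reduced. It remains to see that the bijection and its inverse are morphisms.

Let $P_x$ be the indecomposable projectives. For a family $\mathcal F$ of objects of $\cU$ over a base $S$, the complexes $Rp_{S*}R\cH om(C(P_x),\mathcal F)$ are vector bundles with fibres $\Hom(P_x,M)=M_x$. The arrows make them a family of representations, and we obtain a morphism $M_X(\alpha)\to\cM^\circ$. Conversely, the standard projective resolution of the tautological representation gives a morphism
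\[ \bigoplus_{x\to y}M_x\otimes C(P_y)\to\bigoplus_xM_x\otimes C(P_x) \]
on $\cR^\circ\times X$. Its cone has derived fibres $C(M)$, so it is a vector bundle. The resulting morphism $\cR^\circ\to M_X(\alpha)$ is constant on orbits and descends to $\cM^\circ$.
\end{proof}

Call $\alpha\ne0$ \emph{Ulrich} if $M_X(\alpha)\ne\emptyset$, and \emph{stable Ulrich} if $M_X(\alpha)$ has a stable point. Sums of Ulrich vectors are Ulrich. Since $\cR_\alpha$ is irreducible, an Ulrich vector is stable Ulrich as soon as it carries some $\theta$-stable representation.

\begin{lemm}\label{obstruction}
Let $N$ be a $\theta$-stable representation whose dimension vector $\ell$ is not Ulrich, and let $\beta$ be Ulrich. If $\chi(\ell,\beta)=0$ or $\chi(\beta,\ell)=0$, then $\ell+\beta$ is not Ulrich.
\end{lemm}
\begin{proof}
Choose $M$ of dimension $\beta$ with $C(M)\in\cU$. As $N$ is not a Jordan--H\"older factor of $M$, there are no nonzero maps between them. So $\Ext^1(N,M)=0$ or $\Ext^1(M,N)=0$. By Proposition \ref{sub}, every representation of dimension $\ell+\beta$ has a subrepresentation or a quotient of dimension $\ell$. Now apply Proposition \ref{equiv}.
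\end{proof}

Every term $G$ of the explicit complexes in Section 2 satisfies $H^{>0}(G^*)=0$. Applying $G\mapsto H^0(G^*)^*$ termwise therefore gives a linear map with the same kernel and cokernel as $\Phi_M$. We compute with this map and still call it $\Phi$.

\subsection{The 3-fold cases}

On the sextic 3-folds, let $M_i$ and $N_i$ be the spaces at the vertices $A_i[1]$ and $B_i$, of dimensions $a_i$ and $b_i$. On $V_7$ put $d_i=\dim M_i$. We write $r$ for the rank of $C(M)$.

\begin{theo}\label{threefolds}
Let $\alpha\ne0$ be a dimension vector.
\begin{enumerate}
\item On $V_5$ the Ulrich vectors are $(r,r)$ with $r\ge2$. On $\PP^3$ they are $(a,a)$, and $r=2a$. All of them are stable Ulrich.
\item On $\Fl$, $\alpha$ is Ulrich if and only if
\[ a_1+a_2=b_1+b_2,\qquad a_1+b_2\ne1,\qquad a_2+b_1\ne1. \]
Then $r=a_1+a_2$. It is stable Ulrich if and only if moreover $r=1$, or $a_i\le3b_i$ and $b_i\le3a_i$ for $i=1,2$.
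\item On $(\PP^1)^3$ put $b_j'=2a_i+2a_k-b_j$. Then $\alpha$ is Ulrich if and only if $\sum b_i=2\sum a_i$, all $b_j'\ge0$, and there is no $i$ such that
\begin{equation}\label{exception}
a_i=1,\qquad b_ib_i'=0,\qquad b_j\text{ and }b_k\text{ are odd}.
\end{equation}
Then $r=\sum a_i$. It is stable Ulrich if and only if moreover $r=1$, or $a_i\le2b_j$ and $a_i\le2b_j'$ for all $i\ne j$.
\item On $V_7$, $\alpha$ is Ulrich if and only if $\alpha\ne(1,0,0,1)$ and
\begin{equation}\label{cone}
3d_1+d_2=d_3+3d_4,\qquad d_3\le3d_1,\qquad d_3\le3d_2,\qquad d_2\le3d_3.
\end{equation}
Then $r=d_3+2d_4-d_1$, and $\alpha$ is stable Ulrich.
\end{enumerate}
\end{theo}

We use three observations throughout the proof. First, a vector with $r=1$ and $c_1=0$ is not Ulrich, since $\cO\notin\cU$. This applies to the vectors called $\ell$ and $\ell_i$ below. Second, distinct stable Ulrich vectors $\alpha,\beta$ satisfy $\chi(\alpha,\beta)\le0$. Third, for $m\ge2$ there is a triple $Z$ of $m\times m$ matrices such that
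\begin{equation}\label{cross}
(\CC^m)^3\to(\CC^m)^3,\quad w\mapsto Z\times w,\quad\text{is invertible.}
\end{equation}
This is classical: for $Z_3=\mathrm{id}$ the kernel is isomorphic to $\ker[Z_1,Z_2]$, and every traceless matrix is a commutator.

\begin{proof}[Proof of (1)]
The case of $V_5$ is due to Lee and Park \cite{LP}. On $\PP^3$ we have $\theta(a,b)=4(b-a)$. The null correlation bundle lies in $\cU$, is stable, and has vector $\beta=(1,1)$. Since $\chi(\beta,\beta)=-4$, Proposition \ref{local} applies to all multiples of $\beta$.
\end{proof}

\begin{proof}[Proof of (2)]
Here $\Phi\colon M_1^3\oplus M_2^3\to N_1^3\oplus N_2^3$. Its diagonal blocks are cross products with the triples of maps $M_i\to N_i$, and its other blocks apply the maps $M_i\to N_j$ componentwise. So $\theta=0$ means $a_1+a_2=b_1+b_2$.

Let $\ell_i$ have $a_i=b_i=1$, and let $\lambda_i$ have $a_j=b_i=1$, the other entries being zero. All four carry $\theta$-stable representations, and the $\lambda_i$ are Ulrich. Since $\ell_1+\ell_2=\lambda_1+\lambda_2$, we may assume by symmetry that
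\[ \alpha=m\ell_1+n_1\lambda_1+n_2\lambda_2,\qquad m,n_1,n_2\ge0. \]
Then $a_1+b_2=m+2n_2$ and $a_2+b_1=m+2n_1$, so the excluded vectors are those with $m=1$ and $n_1n_2=0$. The Euler form on $\ell_1,\lambda_1,\lambda_2$ has matrix
\[ \begin{pmatrix}-1&-2&0\\0&1&-3\\-2&-3&1\end{pmatrix}. \]
Thus the excluded vectors are not Ulrich, by Lemma \ref{obstruction}.

By \eqref{cross}, $m\ell_1$ is Ulrich for $m\ge2$. It remains to treat $\ell_1+\lambda_1+\lambda_2$, where $a=b=(2,1)$. For $w,w',w''\in\CC^3$ take
\[ \Phi(w,w';w'')=(e_2\times w+e_1\times w',\ w''-e_3\times w;\ w'-e_2\times w''). \]
An element of the kernel has $w'=w_2e_3$ and then $e_2\times w=w_2e_2$, so it is zero.

We have $\chi(\lambda_i,\alpha)=a_j-3b_j$ and $\chi(\alpha,\lambda_i)=b_i-3a_i$, so the inequalities are necessary for stability when $r\ge2$. Conversely, they force $n_1=a_2$ and $n_2=b_2$ to be both zero or both positive. In either case Proposition \ref{local} applies.
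\end{proof}

\begin{proof}[Proof of (3)]
Put $W_k=H^0(\cO(h_k))^*$. A representation consists of maps $\phi_{ij}\colon M_i\otimes W_k\to N_j$, and they are the components of
\[ \Phi\colon\bigoplus_iM_i\otimes W_j\otimes W_k\to\bigoplus_jN_j\otimes W_j. \]
If $\Phi$ is invertible, then $\sum b_i=2\sum a_i$ and $(\phi_{ij},\phi_{kj})$ maps onto $N_j$, so $b_j'\ge0$. Assume these conditions. By Hall's marriage theorem there are integers $m_{jk}\ge0$ with
\[ m_{jk}+m_{kj}=2a_i,\qquad b_j=m_{ji}+m_{jk},\qquad\text{and hence}\quad b_j'=m_{ij}+m_{kj}. \]
Let $\lambda_{jk}$ have $a_i=1$, $b_j=2$, and let $\ell_i$ have $a_i=b_j=b_k=1$, the other entries being zero. They carry $\theta$-stable representations, and $\lambda_{jk}$ is the vector of $\cO(h_k-h_j)\in\cU$. We have
\begin{equation}\label{decomp}
\alpha=\sum_{j\ne k}\lfloor m_{jk}/2\rfloor\lambda_{jk}+\sum_{i\,:\,m_{jk}\text{ odd}}\ell_i,
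\end{equation}
and
\begin{equation}\label{euler}
\chi(\lambda_{jk},\alpha)=a_i-2b_k,\qquad\chi(\alpha,\lambda_{jk})=a_i-2b_j',\qquad2\ell_i=\lambda_{jk}+\lambda_{kj}.
\end{equation}
Condition \eqref{exception} says that \eqref{decomp} is $\ell_i$ plus a combination either of $\lambda_{ji},\lambda_{ki}$ or of $\lambda_{ij},\lambda_{ik}$. Since $\chi(\lambda_{ji},\ell_i)=\chi(\ell_i,\lambda_{ij})=0$, such an $\alpha$ is not Ulrich by Lemma \ref{obstruction}.

Next we show that $\ell_1+\ell_2$, $\ell_1+2\ell_2$ and $\ell_1+\lambda_{32}$ are Ulrich. In the first two cases let $u_1,\dots,u_m$, with $m=2$ or $3$, be a union of bases of $M_1$ and $M_2$. Let $\phi_{12}\oplus\phi_{21}$ be surjective with kernel spanned by the $u_s\otimes z_s$, where the $z_s\in W_3$ are pairwise independent. Let $\phi_{13}$ and $\phi_{23}$ send the planes $u_s\otimes W_2$, respectively $u_s\otimes W_1$, onto general planes $\Pi_s\subset N_3=\CC^m$. Then $\ker\Phi$ is the kernel of $\bigoplus\Pi_s\otimes z_s\to N_3\otimes W_3$. This is zero for $m=2$, and isomorphic to $\Pi_1\cap\Pi_2\cap\Pi_3=0$ for $m=3$. In the third case let $\phi_{12}\colon M_1\otimes W_3\to\CC$ be a perfect pairing, and let $\ker\phi_{13}$ be spanned by a tensor $\kappa$ of rank 2. Then $\ker\Phi$ is the kernel of the isomorphism $\kappa\otimes W_3\to W_2$.

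The same holds after permuting indices. Moreover
\[ \ell_1+\ell_2+\ell_3=\lambda_{12}+\lambda_{23}+\lambda_{31},\qquad\ell_i+\lambda_{ji}+\lambda_{ik}=\ell_j+\ell_k+\lambda_{jk}. \]
So $\alpha$ is Ulrich if \eqref{decomp} contains zero, two or three of the $\ell_i$. Suppose it contains only $\ell_i$ and \eqref{exception} fails. Up to exchanging $j$ and $k$, it then contains $\lambda_{jk}$, or $\lambda_{ji}+\lambda_{ik}$, or $\lambda_{ji}+\lambda_{ij}=2\ell_k$. Again $\alpha$ is Ulrich.

By \eqref{euler} the inequalities are necessary for stability when $r\ge2$. Assume them, and draw each summand $\lambda_{jk}$ of \eqref{decomp} as an edge $j\to k$ and each $\ell_i$ as a two-way edge between $j$ and $k$. The inequalities show that every index met by an edge has an outgoing and an incoming edge. As there are at most three such indices, this graph is strongly connected. By \eqref{euler}, the local quiver has an arrow from one summand to another whenever the second edge can follow the first, so it is strongly connected too. It has two loops at each $\ell_i$ and at least three arrows between consecutive $\lambda$'s. Finally, $\ell_i$ pairs nonpositively with every summand on both sides. Proposition \ref{local} applies.
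\end{proof}

\begin{proof}[Proof of (4)]
We apply $G\mapsto H^0(G^*)^*$ to the complex of Proposition \ref{models} and cancel the identity block of $M_2^3$. Up to signs this gives
\[ \Phi\colon M_1^3\oplus M_2\to M_4^3\oplus M_3,\qquad(w,y)\mapsto(Z\times w+vYy,\ Y\cdot uw). \]
If $\Phi$ is invertible, then $M_1^3\to M_2^3\to M_3$ is surjective and $M_2\to M_3^3\to M_4^3$ is injective. This gives \eqref{cone}.

Conversely, assume \eqref{cone}. The transpose of $\Phi$ has the same form with $\alpha$ reversed, and \eqref{cone} is invariant under reversal. So we may assume $d_1\ge d_4$. Then $(d_1,d_2)$ lies in $d_4$ times the triangle with vertices $(1,0),(1,3),(3,3)$. Since lattice polygons have unimodular triangulations, $\alpha$ is a sum of copies of $\ell=(1,0,0,1)$ and of
\[ g_{pq}=(p,\ q,\ 3p+q-3,\ 1),\qquad1\le p\le q\le3. \]
By \eqref{cross}, $m\ell$ is Ulrich for $m\ge2$. For $p<q$ we have $\ell+g_{pq}=g_{11}+g_{p,q-1}$. So it suffices to treat $g_{pq}$ and $\ell+g_{qq}$.

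For $g_{pq}$, let $u$ be the inclusion of $M_1=\langle e_1,\dots,e_p\rangle$ in $M_2=\langle e_1,\dots,e_q\rangle\subset\CC^3$, and let $M_4=\CC$. Identify $M_i^3$ with $M_i\otimes\CC^3$, and let $\tr\colon M_2\otimes\CC^3\to\CC$ be the dot product. Choose $K_0\subset\langle e_2,e_3\rangle$ with $e_1\times K_0=\langle e_{q+1},\dots,e_3\rangle$, and put $K=e_1\otimes K_0\subset\ker\tr$. Choose also a complement $K'\subset\ker\tr$ of $M_1^3$ in $M_2^3$. Let $Y$ be the projection onto $M_3=M_2^3/(K\oplus K')$, let $v$ be induced by $\tr$, and let $Z(e_1)=e_1$. Then $vY$ is the inclusion $M_2\subset\CC^3$. The kernel of the second component of $\Phi$ is $K\oplus M_2$, and the first component maps it isomorphically onto $\CC^3$. So $\Phi$ is invertible.

For $\ell+g_{qq}$, add to $M_1$ a vector $p_0$ with $u(p_0)=0$, and add a second coordinate to $M_4$. Put $Z(p_0)=(e_2,\,e_1+e_3)$. If $q\le2$, put $Z(e_1)=(e_1,e_1)$ and let the new coordinate of $v$ be zero. If $q=3$, then $M_3=M_2^3$, and we choose it so that the new component of $vY$ is the coordinate projection onto $\CC e_3$. The kernel of the second component of $\Phi$ is now $(K\oplus M_2)\oplus(p_0\otimes\CC^3)\cong\CC^3\oplus\CC^3$, and on it
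\[ \Phi(y,w)=(y+e_2\times w,\ \rho(y)+(e_1+e_3)\times w), \]
where $\rho$ is linear with $\rho(e_1)=0$ and $\rho(e_3)=e_3$. An element of the kernel satisfies $w_1e_3+(e_1+e_3)\times w=0$. The dot product with $e_1+e_3$ gives $w_1=0$, and then $w=y=0$.

The cone \eqref{cone} is spanned by $\ell$, $(3,3,9,1)$ and $(1,9,3,3)$, on which the Euler form has matrix
\[ -\begin{pmatrix}1&2&14\\14&8&48\\2&192&8\end{pmatrix}. \]
So $\chi$ is negative on all pairs of Ulrich vectors, and Proposition \ref{local} applies to the vectors of the Jordan--H\"older factors of any Ulrich bundle.
\end{proof}

\subsection{Higher dimensional cases}

On $\PP^2\times\PP^2$ the line bundle $\cO(h_1-h_2)$ lies in $\cU$. For $r\ge2$, the vector with entries $r$ at $A_1[1]$ and $B_1$ and $0$ elsewhere is stable Ulrich of rank $r$, by \eqref{cross} and Proposition \ref{local}. We turn to degree 5.

\begin{prop}\label{grass}
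There is no Ulrich bundle of rank $1,2,4,5$ or $7$ on $\Gr(2,5)$. There are stable Ulrich bundles of all other ranks.
\end{prop}
\begin{proof}
For a representation of dimension $(d_1,\dots,d_5)$ we have
\[ \Phi\colon(M_5\otimes V)\oplus(M_4\otimes\wedge^2V^*)\to(M_1\otimes V^*)\oplus(M_2\otimes\wedge^2V). \]
The blocks $\Phi_{52},\Phi_{41},\Phi_{42}$ are matrices of the wedge products and contractions described in the proof of Proposition \ref{quintic}. In a basis of $M_3$, the remaining arrows are maps $\lambda_c\colon V\to M_5^*$ and $\mu_c\colon V\to M_1$ for $1\le c\le d_3$. By \eqref{lift}, up to sign,
\begin{equation}\label{block}
\Phi_{51}(x)=\sum_c\big(\mu_cx\lambda_c-\tfrac12\tr(\lambda_cx)\mu_c\big),\qquad x\in\Hom(M_5^*,V).
\end{equation}
In particular $\Phi_{51}$ has rank at most $d_3(d_1d_5+1)$. The condition $\theta=0$ reads $d_5=d_1+2d_2-2d_4$, and then $r=d_1+3d_2+3d_3+d_4$.

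\emph{Nonexistence.} Suppose that $\Phi$ is invertible and $r\le7$. Transposing $\Phi$ reverses the dimension vector and preserves $r$, so assume $d_2\ge d_4$. We claim that $d_4=d_1=0$, which gives $r\in\{3,6\}$.

If $d_4>0$, then $d_4=1$ and $d_2\le2$. Any two covectors divide a nonzero 2-form, so $\Phi_{42}$ is not injective. Hence $d_1>0$, which forces $d_2=1$, $d_3=0$ and $d_5=d_1$. But then $\Phi_{51}=0$ and $\Phi_{52}$ is not injective, a contradiction.

So $d_4=0$, and $\Phi_{51},\Phi_{52}$ are surjective. Suppose $d_1>0$, so that $d_3>0$. If $d_2>0$, the vector is $(1,1,1,0,3)$. This is impossible, because $V'\wedge V\ne\wedge^2V$ for a subspace $V'$ of dimension at most $3$. If $d_2=0$, then $d_1=d_5$, and either $d_3=1$, $d_1\le4$ or $d_3=2$, $d_1=1$. Both contradict $5d_1\le d_3(d_1^2+1)$.

\emph{Rank $6$.} Take the vector $(0,2,0,0,4)$ and
\[ \Phi(x_1,\dots,x_4)=\Big(\sum e_i\wedge x_i,\ \sum e_{i+1}\wedge x_i\Big). \]
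By Cartan's lemma, an element of the kernel has $x_i=\sum_j\sigma_{ij}e_j=\sum_j\tau_{ij}e_{j+1}$ with symmetric $4\times4$ matrices $\sigma,\tau$. Extend $\sigma$ by a zero fifth row and column. Then $\sigma_{i1}=0$ and $\sigma_{i,j+1}=\tau_{ij}=\sigma_{i+1,j}$. So $\sigma$ is a Hankel matrix with zero first column and zero last row, and $\sigma=0$. The bundle is stable because $(0,1,0,0,2)$ is not Ulrich, again since $V'\wedge V\ne\wedge^2V$.

\emph{Ranks $3,8,9,10$.} Write $[m,k]=(m,0,k,0,m)$. This vector has rank $m+3k$, and $\Phi$ is given by \eqref{block}. Put
\[ \gamma_3=[0,1],\qquad\gamma_8=[5,1],\qquad\gamma_9=[3,2],\qquad\gamma_{10}=[1,3]. \]
The first is the vector of $\slU$. For $\gamma_8$ we can take $\Phi(x)=x-\frac12\tr(x)\mathrm{id}$ on $\End(V)$, which is invertible. (Ranks 3 and 8 also occur in \cite{CM}.) For $\gamma_{10}$ we have $\Phi=N-\frac12N^t$, where $N$ is any $5\times5$ matrix of rank at most 3. This is invertible for the sum of matrix units $N=E_{12}+E_{34}+E_{55}$.

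For $\gamma_9$, in coordinates $v_1,\dots,v_5$ on $V$, take
\[ \lambda_1=(v_1,v_2,v_4),\quad\lambda_2=(v_2,v_3,v_5),\quad\mu_1=(v_5,v_2,v_4),\quad\mu_2=(v_2,v_3,v_1). \]
Let $x$ have columns $x_1,x_2,x_3\in V$, and put
\[ 2s_1=v_1(x_1)+v_2(x_2)+v_4(x_3),\qquad2s_2=v_2(x_1)+v_3(x_2)+v_5(x_3). \]
Evaluating $\Phi(x)=0$ on $e_1,\dots,e_5$ gives
\begin{gather*}
\mu_1x_1=(0,0,s_2),\qquad\mu_1x_2+\mu_2x_1=(s_2,s_1,0),\qquad\mu_2x_2=(0,s_2,0),\\
\mu_1x_3=(0,0,s_1),\qquad\mu_2x_3=(s_1,0,0).
\end{gather*}
The last two equations give $s_1=v_2(x_3)=0$ and then $x_3=0$. The first and third give $2s_2=s_2$, so $s_2=0$ and $\mu_1x_1=\mu_2x_2=0$. Now $s_1=0$ gives $v_1(x_1)=0$, and the second equation gives $x_1=x_2=0$.

By the claim above, an Ulrich vector $[m,k]$ of rank at most $7$ has $m=0$. So none of these four vectors is a sum of two Ulrich vectors, and all four are stable Ulrich.

\emph{Ranks $r\ge11$.} Every such $r$ is the rank of a vector $\gamma+a\gamma_9+c\gamma_3$ with $\gamma\in\{\gamma_8,\gamma_9,\gamma_{10}\}$, $a\ge0$, $0\le c\le2$ and $a+c>0$. We have
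\[ \chi([m,k],[m',k'])=2mm'+kk'-5mk'-5km'. \]
Thus $\chi(\gamma_3,\gamma_3)=\chi(\gamma_8,\gamma_8)=1$, and all other pairings of the four vectors are at most $-2$. Proposition \ref{local} applies.
\end{proof}

\begin{prop}\label{sections}
On $X_4$ and $X_5$ there is no Ulrich bundle of rank $1$ or $2$, and there are stable Ulrich bundles of every rank $r\ge3$.
\end{prop}
\begin{proof}
Let $\gamma$ be the vector of $\slU$. It is $(0,1,1,0)$ on $X_5$ and $(1,2,1)$ on $X_4$. Let $\ell=(1,0,\dots,0,1)$ be the class $[Q^*]-[U]$, which carries $\theta$-stable representations.

By restriction it suffices to prove nonexistence on $X_4$. There the kernel of $\theta$ is spanned over $\mathbb Q$ by $\gamma$ and $\ell$. With $\sigma=c_2(U)$ we have $H^4=5$, $H^2\sigma=2$, $\sigma^2=1$, and
\[ \ch\gamma=3+(H^2-4\sigma)+\tfrac5{12}[\mathrm{pt}],\qquad\ch\ell=1-(H^2-2\sigma)+\tfrac1{12}[\mathrm{pt}]. \]
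So objects of $\cU$ have $c_1=0$, which excludes rank 1. A rank 2 bundle with $c_1=0$ satisfies $12\ch_4=\ch_2^2$. For the class $a\gamma+b\ell$ with $3a+b=2$, this reads $5a+b=5a^2-2ab+b^2$. Hence $10a^2-9a+1=0$, which has no rational root. In particular $\slU$ is stable.

Next we show that $\gamma+m\ell$ is Ulrich for $1\le m\le4$. It suffices to do so on $X_5$. This variety is cut out by a 2-form $\omega$ of rank 4, which defines a map $U\to Q^*$. Restrict a complex $C(M)$ of dimension $[m,1]$ from $\Gr(2,5)$ to $X_5$, and add $t\omega$ diagonally to $U^m\to(V^*\otimes\cO)^m$, for general $t\in\CC$. The result is an iterated extension of copies of $U[1]$, $\slU$ and $Q^*$, so it comes from a representation of dimension $\gamma+m\ell$. The kernel of its map $\Phi$ consists of the $(x_1,\dots,x_m)\in V^m$ with
\[ \sum_b\mu^a(x_b)\lambda^b-s\mu^a+t\,\omega(x_a,-)=0\quad(1\le a\le m),\qquad2s=\sum_b\lambda^b(x_b), \]
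where the covectors $\lambda^b,\mu^a$ are at our disposal.

Write $V=\CC e_0\oplus V'$ with $e_0\in\ker\omega$, and $x_b=c_be_0+x_b'$. Take $\lambda^1=\mu^1=e_0^*$. For $a,b\ge2$ choose independent $f_b\in V'$, and let $\lambda^b=\omega(f_b,-)$, $\mu^a(e_0)=0$ and $\mu^a(f_b)=\delta_{ab}$. Evaluating the equations at $e_0$ gives $c_1=s$, and $\mu^a(x_1')=0$ for $a\ge2$. On $V'$ the first equation gives $tx_1'=-\sum_{b\ge2}c_bf_b$. Hence $x_1'=0$, $c_b=0$ for $b\ge2$, and $s=\sum_{b\ge2}\lambda^b(x_b')$. The other equations on $V'$ form a square system in $x_2',\dots,x_m'$ in which the coefficient of $t$ is invertible. For general $t$ it has only the zero solution, so $\Phi$ is invertible.

Taking sums, $k\gamma+m\ell$ is Ulrich for $1\le k\le m\le4k$, and these vectors have all ranks $3k+m\ge4$. On both varieties $\chi(\gamma,\gamma)$ and $\chi(\ell,\ell)$ are at most $1$, while $\chi(\gamma,\ell)=\chi(\ell,\gamma)\le-4$. So they are stable Ulrich by Proposition \ref{local}.
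\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{moduli}. For (3), it shows that the components correspond to the stable Ulrich vectors of rank $r$ with $c_1(C(M))=0$. On $\Fl$ this condition is $b_i=a_i$, with $a_1+a_2=r$. On $(\PP^1)^3$ it is $b_j=a_i+a_k$, with $a_1+a_2+a_3=r$. For $r\ge2$ all these vectors are stable Ulrich by Theorem \ref{threefolds}. On $V_7$ the vectors are $(r-q,q,q,r-q)$, and they are stable Ulrich exactly when $0\le q\le3r/4$. This gives the stated numbers. Part (2) follows from these lists, Theorem \ref{threefolds} and the results of this subsection.
\end{proof}

Together with \cite{FP, CKL}, Theorem \ref{main} shows that on every del Pezzo 3-fold with $H$ very ample, the stable Ulrich bundles with a given Chern character form an irreducible or empty moduli space. The bound on the degree in Theorem \ref{main}(1) cannot be lowered. For 3-folds of degree 4, the moduli spaces of stable Ulrich bundles are open in moduli spaces of bundles on a genus 2 curve \cite{CKL}, so they dominate its Jacobian and are not unirational.

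For $n\ge4$ we have determined the ranks, and Theorem \ref{moduli} decides any given Chern character by one determinant. We have not obtained a closed list of Chern characters like Theorem \ref{threefolds} for these four varieties. It would be interesting to have one for $\Gr(2,5)$.

\end{document}
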